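\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hm}{\mathcal{H}^{N-1}}
\newcommand{\Z}{\mathcal{Z}_D}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KWC}{\mathrm{KWC}}
\newcommand{\sMM}{\mathrm{sMM}}
\newcommand{\sg}{\xrightarrow{sg}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[The full singular limit of the KWC energy]{The full singular limit of the Kobayashi--Warren--Carter energy under sliced graph convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

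\begin{abstract}
We determine the Gamma limit of the Kobayashi--Warren--Carter energy under sliced graph convergence in every dimension, with no assumption on the limit.
Giga, Okamoto, Sakakibara and Uesaka had computed it for limits with a rectifiable singular set.
We show that purely unrectifiable singular sets occur with finite energy.
In the general formula, Hausdorff measure is replaced by an explicit integral-geometric measure which depends on the slicing directions.
Recovery sequences come from a random covering by small discs.
Energy bounds do not give compactness in this topology, but almost minimizers are compact under a uniqueness condition satisfied by the original model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Kobayashi--Warren--Carter energy
\begin{align*}
E^\eps_\KWC(u,v)&:=\int_\Omega\alpha(v)\id|Du|+E^\eps_\sMM(v),\\
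E^\eps_\sMM(v)&:=\int_\Omega\Bigl\{\frac\eps2|\nabla v|^2+\frac1{2\eps}F(v)\Bigr\}\id z
\end{align*}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$.
The weight $\alpha\geq0$ and the potential $F\geq0$ are continuous, and $F$ vanishes only at $1$.
The model case $\alpha(v)=v^2$, $F(v)=(v-1)^2$ comes from \cite{KWC}, where $u$ is the orientation of a grain and $v$ is an order parameter.

When the energy stays bounded as $\eps\to0$, the function $v_\eps$ may still make excursions of order one in thin layers.
To record them, Giga, Okamoto and Uesaka \cite{GOU} used Hausdorff convergence of graphs, and proved both Gamma-convergence and compactness in one dimension.
For $N\ge2$, Giga, Okamoto, Sakakibara and Uesaka \cite{GOSU} introduced the sliced graph convergence.
One fixes a countable dense set $D\subset S^{N-1}$ and asks that the graphs converge along lines with direction in $D$, in measure with respect to the line.
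The limit $\Xi$ is a set-valued function.
Their main theorem \cite[Theorem 14]{GOSU} identifies the Gamma limit at $(u,\Xi)$ under two a priori assumptions.
The first is $u\in BV(\Omega)$.
The second is that $\Xi$ lies in the class $\mathcal A_0$: it equals an interval $[\xi^-,\xi^+]\ni1$ on a countably $N-1$ rectifiable set $\Sigma$, and $\{1\}$ elsewhere.
They leave open which set-valued functions can occur as limits, and whether there is compactness; see also the recent discussion in \cite[Section 1]{GKOS}.

We remove both assumptions and find the Gamma limit on the whole space (Theorem \ref{MAIN}).
It is finite only if $\Xi=[\xi^-,\xi^+]\ni1$ outside a negligible set, but $\Sigma=\{\xi^-<\xi^+\}$ need not be rectifiable.
For $u\in BV(\Omega)$ the limit is
\begin{equation}\label{FORM}
\begin{split}
E^0_\KWC(u,\Xi)={}&\alpha(1)|Du|(\Omega\setminus J_u)+\int_{J_u}\min_{\xi^-\le\xi\le\xi^+}\alpha(\xi)\,|u^+-u^-|\id\Hm\\
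&+2\int_\Sigma\{G(\xi^-)+G(\xi^+)\}\id\Z,\qquad G(s):=\Bigl|\int_1^s\sqrt{F}\Bigr|.
\end{split}
\end{equation}
Other $u\in L^1(\Omega)$ are covered by truncation.
The new object is the measure $\Z$.
Let $\I_\nu(B)$ be the measure of the projection of $B$ along $\nu$, counted with multiplicity.
Then $\Z$ is the least Borel measure which dominates every finite sum
\[
\sum_{\nu\in D}c_\nu\I_\nu\quad\text{with}\quad c_\nu\ge0,\qquad\sum_{\nu\in D}c_\nu|\langle n,\nu\rangle|\le1\ \text{ for all } n\in S^{N-1}.
\]
On rectifiable sets $\Z=\Hm$, so \eqref{FORM} extends the formula of \cite{GOSU}.
We need no growth or monotonicity of $F$ and no regularity of $\partial\Omega$.

The extension is never empty.
For every $D$ there are limits of finite energy which are not in $\mathcal A_0$.
Their energy depends on $D$, and it can exceed the bound given by the supremum of the measures $\I_\nu$ (Example \ref{CANTOR}).
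This is caused by the countability of $D$: convergence in almost every direction does force rectifiability (Proposition \ref{AE}).

The liminf inequality is proved by slicing, as in \cite{GOSU}, but with several directions used at the same point.
The main difficulty is the limsup inequality.
We must replace a compact set $K$ by a nearby hypersurface of area about $\Z(K)$ whose projections, in finitely many directions at once, almost contain those of $K$.
Convex duality gives a diffuse distribution of surface elements which has this property on average.
We turn it into actual discs by many rounds of sparse random covering, each at a much finer scale than the last.
This is a continuous version of R\"odl's nibble \cite{Ro}, in the spirit of Kahn's passage from fractional to integer covers of hypergraphs \cite{Ka}; our proof is self-contained.
Sets with prescribed projections have also been built by Venetian blind constructions \cite{Fa,CMT}.
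Here we need the exact least area.

One would like to add compactness of all families of bounded energy.
This is false (Example \ref{NONC}).
We prove instead that almost minimizers of the energy with a fidelity term are compact in the sliced graph topology, provided that the optimal depth of the layer at a jump is unique (Theorem \ref{COMP}).
This holds in the model case.
When $v$ is considered only in $L^1$, the Gamma limit of energies of this type goes back to Alicandro, Braides and Shah \cite{ABS}.
Existence of minimizers for the resulting functional of $u$ is shown in \cite{GKKOS}.
What Theorem \ref{COMP} adds is the convergence of the layers of $v_\eps$.

Section \ref{S2} fixes the topology and introduces $\Z$.
Sections \ref{S3} and \ref{S4} contain the lower bound and the recovery sequences.
The main theorem is stated and proved in Section \ref{S5}, and Section \ref{S6} treats compactness.

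\section{Sliced graph convergence}\label{S2}

\subsection{The topology}
Throughout, $D=\{\nu_j\}_{j=1}^\infty$ is dense in $S^{N-1}$, $\alpha\in C(\R)$ is non-negative, and
\begin{enumerate}
\item[(F1)] $F\in C(\R)$ is non-negative, and its only zero is $1$.
\end{enumerate}
For $\nu\in S^{N-1}$ let $\pi_\nu$ be the orthogonal projection onto $\Pi_\nu=\nu^\perp$, and let $\Omega_\nu=\pi_\nu\Omega$.
We write $|P|$ for the $\mathcal L^{N-1}$ measure of $P\subset\Pi_\nu$.
For $x\in\Pi_\nu$ we put $B^1_{x,\nu}=\{t\mid x+t\nu\in B\}$ and $f_{x,\nu}(t)=f(x+t\nu)$.
A set $B$ is \emph{$D$-null} if $|\pi_\nu B|=0$ for all $\nu\in D$.
Such a set lies in a Borel $D$-null set, namely an intersection of cylinders.

A set-valued function $\Xi$ assigns a non-empty subset of $\R$ to each point of $\Omega$ and has a Borel graph.
The slices in all directions are taken from this one function.
We write $\Xi\in\mathcal B_\nu$ if $\graph\Xi_{x,\nu}$ is bounded and relatively closed in $\Omega^1_{x,\nu}\times\R$ for a.e.\ $x\in\Omega_\nu$, and we set $\mathcal B_D=\bigcap_{\nu\in D}\mathcal B_\nu$.
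Following \cite{GOSU}, let
\[
d_\nu(\Xi,\Xi')=\int_{\Omega_\nu}\omega\bigl(d_H(\graph\Xi_{x,\nu},\graph\Xi'_{x,\nu})\bigr)\id x,\qquad
d_D=\sum_{j=1}^\infty2^{-j}\omega(d_{\nu_j}).
\]
Here $d_H$ is the Hausdorff distance, $\omega(s)=s/(1+s)$ and $\omega(\infty)=1$.
The integrand is measurable because projections of Borel sets are Lebesgue measurable.
Two elements of $\mathcal B_D$ have distance zero exactly when they agree outside a $D$-null set, and we then identify them.
Convergence in $d_D$ is the \emph{sliced graph convergence}, written $\sg$.
It implies that, along a subsequence, the graphs converge on a.e.\ line in each direction of $D$.

A function $v\in H^1(\Omega)$ is identified with its precise representative, which is defined $\Hm$-a.e., and with the set-valued function $z\mapsto\{v(z)\}$.
In particular $\int\alpha(v)\id|Du|$ is an ordinary integral for $u\in BV(\Omega)$.
In \cite{GOSU} this term is introduced by duality.
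The two definitions agree for continuous $v$, and for general $v$ ours is the one required by the slicing argument used there.

We use the following facts, valid for each $\nu$; see \cite[Theorems 3.103, 3.107, 3.108]{AFP}.
For $v\in H^1(\Omega)$, almost every slice is locally absolutely continuous with derivative $(\partial_\nu v)_{x,\nu}$.
A function $u\in L^1(\Omega)$ is in $BV(\Omega)$ if and only if $\int|Du_{x,\nu}|(\Omega^1_{x,\nu})\id x<\infty$ for $N$ linearly independent directions.
In that case
\begin{equation}\label{SLI}
\int_\Omega\varphi\id|\langle Du,\nu\rangle|=\int_{\Omega_\nu}\int_{\Omega^1_{x,\nu}}\varphi_{x,\nu}\id|Du_{x,\nu}|\id x
\end{equation}
for Borel $\varphi\ge0$.
Moreover, for a.e.\ $x$ the jump set of $u_{x,\nu}$ is $(J_u)^1_{x,\nu}$, with the same jump heights $|u^+-u^-|$.

\subsection{The measure $\Z$}
For a Borel set $B\subset\R^N$ let
\[
\I_\nu(B)=\int_{\Pi_\nu}\mathcal H^0(B^1_{x,\nu})\id x.
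\]
This is a Borel measure with $\I_\nu\le\Hm$; see \cite[2.10.10, 2.10.25]{Fe}.
Let $\mathcal C$ be the set of finitely supported $c\colon D\to[0,\infty)$ such that
\[
\sum_\nu c_\nu|\langle n,\nu\rangle|\le1\quad\text{for all }n\in S^{N-1},
\]
and put $\I_c=\sum_\nu c_\nu\I_\nu$.
We define
\[
\Z(B)=\sup\Bigl\{\sum_{i=1}^k\I_{c^i}(B_i)\Bigm| k\ge1,\ c^i\in\mathcal C,\ B_i\subset B\text{ disjoint Borel sets}\Bigr\}.
\]
This is the least Borel measure which dominates all the $\I_c$.

\begin{lemma}\label{ZD}
\begin{enumerate}
\item[(i)] $\I_\nu\le\Z\le C_N\Hm$ for $\nu\in D$. A Borel set is $\Z$-null if and only if it is $D$-null.
\item[(ii)] $\Z=\Hm$ on countably $N-1$ rectifiable Borel sets.
\item[(iii)] If $g\ge0$ is a Borel function and a Borel measure $\mu$ satisfies $\mu\ge g\I_c$ for all $c\in\mathcal C$, then $\mu\ge g\Z$.
\item[(iv)] Let $u\in BV(\Omega)$ and let $B\subset\Omega$ be a Borel set. If $\Z$ is $\sigma$-finite on $B$, then $|Du|(B\setminus J_u)=0$. If $B$ is $D$-null, then $|Du|(B)=0$.
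\end{enumerate}
\end{lemma}

\begin{proof}
The indicator function of a single direction belongs to $\mathcal C$.
Averaging the constraint over $n$ gives $\sum c_\nu\le C_N$.
This proves (i).
On a rectifiable set with normal $n$, the area formula gives $\I_\nu=|\langle n,\nu\rangle|\Hm$.
Hence $\I_c\le\Hm$ there, and (ii) follows from (i) and the density of $D$.

On a Borel set where $g\ge s>0$, the measure $\mu/s$ dominates every $\I_c$ and hence $\Z$.
Approximating $g$ from below by simple functions gives (iii).

In (iv), for $\nu\in D$ almost every slice of $B$ is countable in the first case and empty in the second.
Since $|Du_{x,\nu}|$ has atoms only at jump points, both claims follow from \eqref{SLI}.
\end{proof}

\subsection{The limit energies}
Let $\mathcal A$ be the set of $\Xi\in\mathcal B_D$ which, outside a $D$-null set, equal $[\xi^-,\xi^+]$ for some real Borel functions $\xi^-\le1\le\xi^+$.
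The class $\mathcal A_0$ consists of those for which $\Sigma=\{\xi^-<\xi^+\}$ can be taken countably $N-1$ rectifiable.
For $\Xi\in\mathcal A$ we put
\[
g_\Xi=2G(\xi^-)+2G(\xi^+),\qquad\alpha_\Xi=\min_{\xi^-\le\xi\le\xi^+}\alpha(\xi),\qquad
E^0_\sMM(\Xi)=\int_\Omega g_\Xi\id\Z.
\]
For $\Xi\in\mathcal B_D\setminus\mathcal A$ we put $E^0_\sMM(\Xi)=\infty$.

If real Borel functions $\xi^-\le1\le\xi^+$ make this integral finite, then the sum of $g_\Xi$ over a.e.\ line with direction in $D$ is finite.
On such a line,
\begin{equation}\label{FIN}
\{\xi^+-\xi^->\delta\}\ \text{ is a finite set for every }\delta>0.
\end{equation}
Thus $[\xi^-,\xi^+]$ belongs to $\mathcal B_D$ automatically.

For $u\in BV(\Omega)$ and $E^0_\sMM(\Xi)<\infty$ we set
\begin{equation}\label{E0}
E^0_\KWC(u,\Xi)=\int_\Omega\alpha_\Xi\id|Du|+E^0_\sMM(\Xi).
\end{equation}
By Lemma \ref{ZD}(iv), this is well defined and equals \eqref{FORM}.

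\section{Lower semicontinuity}\label{S3}

\subsection{Liminf inequality}

\begin{theorem}\label{INF}
Assume (F1).
Let $\eps_k\to0$, $v_k\in H^1(\Omega)$ and $v_k\sg\Xi\in\mathcal B_D$.
Then
\[
E^0_\sMM(\Xi)\le\liminf_{k\to\infty}E^{\eps_k}_\sMM(v_k).
\]
\end{theorem}

\subsection{A one-dimensional lemma}
The next lemma is essentially contained in \cite{GOU}.
We prove it in the local form that we need.
For $u\in L^1$, the variation $|Du|$ is regarded as a Borel measure which may be infinite.

\begin{lemma}\label{ONE}
Let $I\subset\R$ be bounded and open, and let $v_k$ be locally absolutely continuous on $I$ with $\int_IF(v_k)\id t\to0$.
Suppose that $\graph v_k$ converges in $d_H$ to a compact set $X$, with sections $X(t)$.
\begin{enumerate}
\item[(i)] For $t\in I$, the set $X(t)$ is a compact interval containing $1$. For open $A\subset I$,
\[
\liminf_k\int_A\sqrt{F(v_k)}\,|v_k'|\id t\ge\sum_{t\in A}g_X(t).
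\]
\item[(ii)] If $u_k\to u$ in $L^1(I)$ and $A\subset I$ is open, then
\[
\liminf_k\int_A\alpha(v_k)\id|Du_k|\ge\int_A\alpha_X\id|Du|.
\]
\item[(iii)] If $\alpha(1)>0$ and $|u|\le M$, then, with $C=C(\alpha,F)$,
\[
|Du|(I)\le C\int_I\alpha_X\id|Du|+CM\sum_{t\in I}g_X(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $v_k$ are uniformly bounded for large $k$, so $v_k\to1$ in measure by (F1).
Let $[t-\delta,t+\delta]\subset I$.
Choose $p_k\in(t-\delta,t-\delta/2)$ and $q_k\in(t+\delta/2,t+\delta)$ with $v_k(p_k)\to1$ and $v_k(q_k)\to1$.
The set $X(t)$ is non-empty, and each $s\in X(t)$ is a limit of values $v_k(t_k)$ with $t_k\to t$.
By the intermediate value theorem, every number in the closed interval between $1$ and $s$ lies in $X(t')$ for some $t'$ with $|t'-t|\le\delta$.
Since $\delta$ is arbitrary and $X$ is closed, it lies in $X(t)$.
So $X(t)=[\xi^-,\xi^+]\ni1$.

On $[p_k,q_k]$ the function $v_k$ starts and ends near $1$ and comes close to both $\xi^-$ and $\xi^+$.
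Hence the integral over this interval is at least $g_X(t)-o(1)$.
We add these bounds over any finite set of points of $A$, using disjoint neighborhoods.

(ii) Since $X$ is compact, $\alpha_X$ is lower semicontinuous.
Let $\varphi\in C_c(A)$ satisfy $0\le\varphi\le\alpha_X$, and let $\delta>0$.
Then $(\varphi-\delta)_+\le\alpha(v_k)$ for large $k$.
Otherwise a limit point $(t,s)\in X$ would satisfy $\alpha(s)\le\varphi(t)-\delta<\alpha_X(t)$.
The variation with a fixed continuous weight is lower semicontinuous, so the liminf is at least $\int(\varphi-\delta)_+\id|Du|$.
Now let $\delta\downarrow0$ and $\varphi\uparrow\alpha_X$ in $A$.

(iii) There is $g_0=g_0(\alpha,F)>0$ such that $g_X\ge g_0$ on $T=\{\alpha_X\le\alpha(1)/2\}$.
We may assume that $T$ is finite.
Then $|Du|(I)\le|Du|(I\setminus T)+2M\,\#T$, which gives the claim.
\end{proof}

\subsection{Proof of the liminf inequality}

\begin{proof}[Proof of Theorem \ref{INF}]
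We may assume that the energies converge to a finite limit.
The measures $\mu_k=\sqrt{F(v_k)}|\nabla v_k|\mathcal L^N$ satisfy $\mu_k(\Omega)\le E^{\eps_k}_\sMM(v_k)$, and $\int_\Omega F(v_k)\to0$.
Passing to a subsequence, we may assume that $\mu_k\to\mu$ weakly* in $\Omega$.
We may also assume that, for each $\nu\in D$ and a.e.\ $x$, Lemma \ref{ONE} applies to the slices of $v_k$, with $X$ the closure of $\graph\Xi_{x,\nu}$.

Thus $\Xi(z)$ is a compact interval containing $1$ outside a $D$-null set.
Its endpoints are given there by the infimum and the supremum of $\{1\}\cup(\Xi(z)\cap\mathbf Q)$, which are Borel functions of $z$.
So $\Xi\in\mathcal A$.

Let $c\in\mathcal C$ and let $A\subset\Omega$ be open.
By Lemma \ref{ONE}(i), Fatou's lemma and the inequality $\sum c_\nu|\partial_\nu v_k|\le|\nabla v_k|$,
\[
\int_Ag_\Xi\id\I_c\le\sum_\nu c_\nu\liminf_k\int_A\sqrt{F(v_k)}\,|\partial_\nu v_k|\id z\le\liminf_k\mu_k(A).
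\]
In particular $g_\Xi\I_c$ is a finite measure.
If $A\Subset\Omega$, the right-hand side is at most $\mu(\overline A)$.
Shrinking $A$ to a compact set and using inner regularity, we obtain
\begin{equation}\label{MU}
g_\Xi\I_c\le\mu.
\end{equation}
By Lemma \ref{ZD}(iii), $E^0_\sMM(\Xi)\le\mu(\Omega)\le\lim_kE^{\eps_k}_\sMM(v_k)$.
\end{proof}

\section{Construction of recovery sequences}\label{S4}

This section is devoted to the matching upper bound.

\begin{theorem}\label{SUP}
Assume (F1).
Let $u\in BV(\Omega)$ and $E^0_\sMM(\Xi)<\infty$.
Then there are Lipschitz functions $w_\eps$, equal to $1$ near $\partial\Omega$, such that $w_\eps\sg\Xi$ and
\[
\limsup_{\eps\to0}E^\eps_\KWC(u,w_\eps)\le E^0_\KWC(u,\Xi).
\]
\end{theorem}

\subsection{Covering projections by discs}
A disc is a closed round $(N-1)$-dimensional disc in $\R^N$.
For a finite family $S$ of discs, $\area(S)$ is the sum of their areas and $\pi_\nu S$ is the projection of their union.
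The key step is the following statement.

\begin{proposition}\label{COVER}
Let $K$ be compact with $\Z(K)<\infty$, let $U\supset K$ be open, and let $m\ge1$ and $\beta>0$.
There is a finite family $S$ of discs in $U$ such that
\[
\area(S)\le\Z(K)+\beta,\qquad|\pi_{\nu_j}K\setminus\pi_{\nu_j}S|\le\beta\quad(j=1,\dots,m).
\]
\end{proposition}

Opposite directions give the same projection, so we may assume that $\nu_1,\dots,\nu_m$ are pairwise non-parallel.
We abbreviate $\pi_j=\pi_{\nu_j}$ and $\Pi_j=\Pi_{\nu_j}$.

Fix unit vectors $n_1,\dots,n_p$.
For $f=(f_1,\dots,f_p)$ with $0\le f_i\in L^1(U)$, extended by zero, set
\[
\|f\|=\sum_i\int f_i\id z,\qquad
L_jf(x)=\sum_i|\langle n_i,\nu_j\rangle|\int_\R f_i(x+t\nu_j)\id t\quad(x\in\Pi_j).
\]
One should think of $f_i$ as a density of surface with normal $n_i$.
Then $L_jf(x)$ is the mean number of times that the line $x+\R\nu_j$ meets this surface.
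Note that $L_j$ is linear and $\int L_jf\id x\le\|f\|$.
The next lemma says that actual discs are as efficient as such densities.

\begin{lemma}\label{NIB}
Let $P_j\subset\Pi_j$ be bounded Borel sets and let $\Lambda>0$.
For every $f$ as above,
\[
\inf_S\Bigl\{\area(S)+\Lambda\sum_{j=1}^m|P_j\setminus\pi_jS|\Bigr\}\le\|f\|+\Lambda\sum_{j=1}^m\int_{P_j}(1-L_jf)_+\id x,
\]
where $S$ ranges over all finite families of discs in $U$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to one round.}
Fix $\kappa>1$, and take $\gamma>0$ so small that $\gamma_0:=\kappa(1-e^{-\gamma})-\gamma>0$.
Put
\[
W(S,f)=\area(S)+\kappa\|f\|+\Lambda\sum_j\int_{P_j\setminus\pi_jS}(1-L_jf)_+\id x,
\]
and let $W_*$ be its infimum over all $S$ and $f$.
Since $W$ is continuous in $f\in L^1$, the infimum is unchanged if we require $f_i\in C_c(U)$.
We claim that for such $f$ and every $S$,
\begin{equation}\label{GAIN}
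W_*\le W(S,f)-\gamma_0\|f\|.
\end{equation}
Granting this, a minimizing sequence $(S^k,f^k)$ with components in $C_c(U)$ has $\|f^k\|\to0$.
Moreover,
\[
|P_j\setminus\pi_jS^k|\le\int_{P_j\setminus\pi_jS^k}(1-L_jf^k)_+\id x+\|f^k\|.
\]
So the infimum in the lemma is at most $W_*$, and $W_*\le W(\emptyset,f)$ for every $f$.
Letting $\kappa\downarrow1$ proves the lemma.

\emph{Step 2. Random discs.}
Fix $S$ and $f$ as in \eqref{GAIN}.
Let $r>0$ be small, and let $A_r$ be the area of a disc of radius $r$.
Take a Poisson point process on $\R^N\times\{1,\dots,p\}$ with intensity $\gamma A_r^{-1}f_i(z)\id z$.
To each of its points $(z,i)$ attach the disc with center $z$, radius $r$ and normal $n_i$.
This gives an almost surely finite family $S_r$ of discs in $U$, with
\begin{equation}\label{AREA}
\Ex\area(S_r)=\gamma\|f\|.
\end{equation}

For a line $\ell=x+\R\nu_j$ write $L(\ell)=L_jf(x)$.
Let $B_r(\ell)$ be the set of $(z,i)$ whose disc meets $\ell$.
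A disc with normal $n_i$ projects along $\nu_j$ onto a set of measure $A_r|\langle n_i,\nu_j\rangle|$.
Since $f$ is continuous with compact support, the intensity measure of $B_r(\ell)$ tends to $\gamma L(\ell)$ as $r\to0$.

If $\ell\ne\ell'$, the points within distance $r$ of both lines form a set of volume $O(r^N)$.
Hence the intensity measure of $B_r(\ell)\cap B_r(\ell')$ is $O(r)$.
Define
\[
Y(\ell)=\begin{cases}e^{\gamma L(\ell)}&\text{if no disc of $S_r$ meets $\ell$},\\0&\text{otherwise}.\end{cases}
\]
These random variables are bounded uniformly in $\ell$ and $r$.
A set of intensity measure $s$ contains no Poisson point with probability $e^{-s}$.
Therefore, for pairwise distinct lines $\ell_1,\dots,\ell_k$ with directions among $\nu_1,\dots,\nu_m$,
\begin{equation}\label{IND}
\lim_{r\to0}\Ex\bigl[Y(\ell_1)\cdots Y(\ell_k)\bigr]=1.
\end{equation}

\emph{Step 3. The new density.}
Set
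\[
\tilde f_i(z)=e^{-\gamma}f_i(z)\prod_{j=1}^mY(z+\R\nu_j).
\]
The $m$ lines through $z$ are distinct.
By \eqref{IND} and dominated convergence,
\begin{equation}\label{MASS}
\Ex\|\tilde f\|\to e^{-\gamma}\|f\|.
\end{equation}
Fix $\ell=x+\R\nu_j$ and write $L=L(\ell)$.
Then $L_j\tilde f(x)=e^{-\gamma}Y(\ell)\int\phi(t)R(t)\id t$, where
\[
\phi(t)=\sum_i|\langle n_i,\nu_j\rangle|f_i(x+t\nu_j),\qquad R(t)=\prod_{k\ne j}Y(x+t\nu_j+\R\nu_k).
\]
For $t\ne t'$, the $2(m-1)$ lines occurring in $R(t)R(t')$ are pairwise distinct.
So \eqref{IND} gives $\Ex[(R(t)-1)(R(t')-1)]\to0$.
By dominated convergence, $\int\phi(R-1)\id t\to0$ in mean square.
Since $\int\phi\id t=L$, we obtain
\[
\Ex\bigl|L_j\tilde f(x)-e^{-\gamma}Y(\ell)L\bigr|\to0.
\]
The event $x\notin\pi_jS_r$ has probability tending to $e^{-\gamma L}$, and on it $Y(\ell)=e^{\gamma L}$.
Consequently
\begin{equation}\label{DEF}
\Ex\bigl[\mathbf 1_{\{x\notin\pi_jS_r\}}(1-L_j\tilde f(x))_+\bigr]\to\bigl(e^{-\gamma L}-e^{-\gamma}L\bigr)_+\le(1-L)_+.
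\end{equation}
For the last inequality, note that $L\mapsto e^{-\gamma L}-e^{-\gamma}L$ is convex and decreasing, with the values $1$ at $L=0$ and $0$ at $L=1$.

We integrate \eqref{DEF} over $P_j\setminus\pi_jS$ and combine it with \eqref{AREA} and \eqref{MASS}.
This gives
\[
W_*\le\limsup_{r\to0}\Ex\,W(S\cup S_r,\tilde f)\le W(S,f)+(\gamma+\kappa e^{-\gamma}-\kappa)\|f\|,
\]
which is \eqref{GAIN}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{COVER}]
Let $\zeta$ be the restriction of $\Z$ to $K$, and write the restriction of $\I_{\nu_j}$ to $K$ as $\theta_j\zeta$.
Let $\mathcal C_m$ be the set of $c\in\mathcal C$ supported in $\{\nu_1,\dots,\nu_m\}$.
Since $\I_c\le\Z$ and $\mathcal C_m$ is separable, for $\zeta$-a.e.\ $z$ we have
\begin{equation}\label{POL}
\sum_jc_{\nu_j}\theta_j(z)\le1\quad\text{for all }c\in\mathcal C_m.
\end{equation}
Consider the closed convex set
\[
Q=\operatorname{conv}\bigl\{(|\langle n,\nu_j\rangle|)_{j=1}^m\bigm| n\in S^{N-1}\bigr\}-[0,\infty)^m\subset\R^m.
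\]
If $\theta(z)\notin Q$, there is $c\in\R^m$ with $\langle c,\theta(z)\rangle>\sup_{y\in Q}\langle c,y\rangle$.
Necessarily $c\ge0$ and $c\neq0$, and the supremum equals $\max_n\sum_jc_j|\langle n,\nu_j\rangle|>0$.
After normalization this contradicts \eqref{POL}.
Hence $\theta(z)\in Q$ for $\zeta$-a.e.\ $z$.

Given $\delta>0$, let $n_1,\dots,n_p$ be a $\delta$-net of $S^{N-1}$.
Fix a finite set of probability vectors in $\R^p$ which is $\delta$-dense in the $\ell^1$ norm.
For $\zeta$-a.e.\ $z$, some vector $q$ in this finite set satisfies
\[
\sum_iq_i|\langle n_i,\nu_j\rangle|\ge\theta_j(z)-2\delta\quad(j=1,\dots,m).
\]
Choosing the first such vector defines a Borel function $q(z)$.

Let $\varrho_h$ be a standard mollifier and put $f_i=(q_i\zeta)*\varrho_h$.
For small $h$ these functions are supported in $U$, and $\|f\|=\Z(K)$.
The functions $\varrho^j_h(x)=\int\varrho_h(x+t\nu_j)\id t$ form an approximate identity on $\Pi_j$.
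The image of $\theta_j\zeta$ under $\pi_j$ has density $\mathcal H^0(K^1_{x,\nu_j})\ge\mathbf 1_{P_j}(x)$, where $P_j=\pi_jK$.
Therefore
\[
L_jf\ge\mathbf 1_{P_j}*\varrho^j_h-2\delta\,\bigl((\pi_j)_\#\zeta\bigr)*\varrho^j_h,
\]
and
\[
\int_{P_j}(1-L_jf)_+\id x\le\|\mathbf 1_{P_j}-\mathbf 1_{P_j}*\varrho_h^j\|_{L^1}+2\delta\Z(K).
\]
Letting $h\to0$ and then $\delta\to0$, we see that the infimum in Lemma \ref{NIB} is at most $\Z(K)$ for every $\Lambda$.
It remains to take $\Lambda=(\Z(K)+\beta)/\beta$.
\end{proof}

\subsection{Approximation}
We call $\Xi$ \emph{simple} if it equals a fixed non-degenerate interval $[a_i,b_i]\ni1$ on each of finitely many disjoint compact sets $K_i\subset\Omega$, and $\{1\}$ elsewhere.
The sets $K_i$ are its \emph{pieces}.
They need not be rectifiable.

\begin{lemma}\label{APP}
Let $u$ and $\Xi$ be as in Theorem \ref{SUP}.
There are simple $\Xi_k\sg\Xi$ with $E^0_\KWC(u,\Xi_k)\to E^0_\KWC(u,\Xi)$ and the following property.
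Each piece of $\Xi_k$ has diameter at most $1/k$, has finite $\Z$ measure, and is either contained in $J_u$ or disjoint from it.
\end{lemma}

\begin{proof}
We may assume $\Xi=[\xi^-,\xi^+]$ everywhere.
Round $\xi^\pm$ towards $1$ to values in $1+k^{-1}\mathbf Z$.
Split $\Sigma$ into countably many Borel sets of diameter at most $1/k$ on which the rounded functions are constant, each inside or outside $J_u$.
The measure $g_\Xi\Z$ is finite.
So we can choose compact subsets of finitely many of these sets whose union misses at most $2^{-k}$ of its mass.
Let $\Xi_k=[\xi_k^-,\xi_k^+]$ be the rounded interval on these compact sets, and $\{1\}$ elsewhere.
We discard the sets on which the rounded interval is $\{1\}$.
On the remaining ones $g_\Xi$ has a positive lower bound, so their $\Z$ measure is finite.

We have $\Xi_k\subset\Xi$.
By the Borel--Cantelli lemma, $\xi_k^\pm\to\xi^\pm$ outside a $D$-null set.
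The energies converge by dominated convergence, using $g_{\Xi_k}\le g_\Xi$, $\alpha_{\Xi_k}\le\alpha(1)$ and Lemma \ref{ZD}(iv).
On a.e.\ line with direction in $D$, the convergence $\xi^\pm_k\to\xi^\pm$ holds at every point, and it is uniform by \eqref{FIN}.
Hence $\Xi_k\sg\Xi$.
\end{proof}

\subsection{Recovery sequences}
A compact set is \emph{$\beta$-flat} if, after a rotation, it has the form $\{(y,\psi(y))\mid y\in V\}$ with $\psi\in C^1(\R^{N-1})$ and $|\nabla\psi|\le\beta$.
Up to an $\Hm$-null set, a countably rectifiable Borel set is a countable disjoint union of such sets \cite[Lemma 6]{GOSU}.
On flat sets we use the usual one-dimensional profiles.

\begin{lemma}\label{REC}
Let $U\subset\Omega$ be open, and let $S\subset U$ be a finite disjoint union of compact $\beta$-flat sets.
Let $1,\eta\in[a,b]$ with $a<b$.
For small $\eps$ there are Lipschitz functions $w_\eps\colon\Omega\to[a,b]$ with the following properties.
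\begin{enumerate}
\item[(i)] $w_\eps=\eta$ on $S$, and $w_\eps-1$ has compact support in $U$.
\item[(ii)] $\limsup_{\eps\to0}E^\eps_\sMM(w_\eps)\le2(1+\beta^2)\{G(a)+G(b)\}\Hm(S)+\beta$.
\item[(iii)] For each $\nu$ and a.e.\ $x\in\pi_\nu S$, the function $w_\eps$ takes every value of $[a,b]$ on $U\cap(x+\R\nu)$ for all sufficiently small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By working in disjoint neighborhoods, it suffices to treat one flat set $S=\{(y,\psi(y))\mid y\in V\}$, with an arbitrarily small additive error in (ii).

For $\delta>0$, let $p\colon\R\to[a,b]$ move from $1$ to $a$, then to $b$, and back to $1$, with speed $|p'|=\sqrt{F(p)+\delta}$.
This takes a finite time, and we put $p=1$ before and after.
We translate $p$ so that $p(0)=\eta$.
Then
\[
\frac12\int_\R\{p'^2+F(p)\}\id t\le2\int_a^b\sqrt{F+\delta}=:e_\delta,
\]
and $e_\delta\to2G(a)+2G(b)$ as $\delta\to0$.
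Take $\chi\in C^1_c(\R^{N-1};[0,1])$ equal to $1$ near $V$, such that the graph of $\psi$ over $\operatorname{supp}\chi$ lies in $U$.
Define
\[
w_\eps(y,s)=1+\chi(y)\Bigl\{p\Bigl(\frac{s-\psi(y)}\eps\Bigr)-1\Bigr\}.
\]
Property (i) is clear.
The substitution $s=\psi(y)+\eps t$ gives
\begin{align*}
\lim_{\eps\to0}E^\eps_\sMM(w_\eps)&=\frac12\iint\bigl\{\chi^2(1+|\nabla\psi|^2)p'^2+F(1+\chi(p-1))\bigr\}\id t\id y\\
&\le(1+\beta^2)e_\delta\Hm(S)+C_p\,\mathcal L^{N-1}(\operatorname{supp}\chi\setminus V).
\end{align*}
Choosing first $\delta$ and then $\chi$ yields (ii).

By the area formula, for a.e.\ $x\in\pi_\nu S$ the line $x+\R\nu$ crosses the graph of $\psi$ transversally at a point of $S$.
On a short segment around this point, $\chi=1$ and $s-\psi(y)$ takes all values near $0$.
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{SUP}]
Fix $k$.
Let $K_1,\dots,K_q$ be the pieces of the function $\Xi_k$ from Lemma \ref{APP}, with intervals $[a_i,b_i]$.
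Let $\eta_i$ minimize $\alpha$ on $[a_i,b_i]$, and let $\beta\in(0,1)$.
By compactness, there are disjoint open sets $U_i$ with $K_i\subset U_i\Subset\Omega$, of diameter at most $2/k$, such that
\[
|\pi_{\nu_j}U_i\setminus\pi_{\nu_j}K_i|\le\beta\quad(j\le k),\qquad|Du|(U_i\setminus K_i)\le\beta.
\]
We claim that there is a finite disjoint union $S_i\subset U_i$ of compact $\beta$-flat sets with
\[
\Hm(S_i)\le\Z(K_i)+\beta,\quad|\pi_{\nu_j}K_i\setminus\pi_{\nu_j}S_i|\le\beta\ \ (j\le k),\quad|Du|(K_i\setminus S_i)\le\beta.
\]
If $K_i\subset J_u$, then $K_i$ is rectifiable, $\Hm(K_i)=\Z(K_i)$, and $|Du|\ll\Hm$ on $K_i$.
So we can take for $S_i$ a large enough subset of $K_i$.
If $K_i\cap J_u=\emptyset$, then $|Du|(K_i)=0$ by Lemma \ref{ZD}(iv).
In this case we apply Proposition \ref{COVER} with $\beta/2$, and take for $S_i$ a large enough subset of the union of the discs.

In each $U_i$ let $w_\eps$ be given by Lemma \ref{REC} for $S_i,a_i,b_i,\eta_i$.
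Put $w_\eps=1$ elsewhere.
Since $|Du|(U_i\setminus S_i)\le2\beta$,
\[
\int_{U_i}\alpha(w_\eps)\id|Du|\le\alpha(\eta_i)|Du|(K_i)+3\beta\max_{[a_i,b_i]}\alpha.
\]
Together with Lemma \ref{REC}(ii), this gives
\begin{equation}\label{UP1}
\limsup_{\eps\to0}E^\eps_\KWC(u,w_\eps)\le E^0_\KWC(u,\Xi_k)+C_k\beta,
\end{equation}
where $C_k$ does not depend on $\beta$.

Let $j\le k$.
Outside a set of measure at most $2q\beta$, a line with direction $\nu_j$ which meets some $U_i$ also meets both $K_i$ and $S_i$.
Consider such a line, and take $\eps$ small as in Lemma \ref{REC}(iii).
If the line meets $U_i$, then both $w_\eps$ and $\Xi_k$ have range exactly $[a_i,b_i]$ on its intersection with $U_i$.
Outside the sets $U_i$ both equal $1$.
So the two sliced graphs are within distance $2/k$, and
\begin{equation}\label{UP2}
\limsup_{\eps\to0}d_{\nu_j}(w_\eps,\Xi_k)\le\frac2k|\Omega_{\nu_j}|+2q\beta\quad(j\le k).
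\end{equation}
We choose $\beta$ with $(C_k+2q)\beta\le1/k$.
Letting $k=k(\eps)$ tend to infinity slowly enough, we obtain the theorem from \eqref{UP1}, \eqref{UP2} and Lemma \ref{APP}.
\end{proof}

\section{Singular limit of the Kobayashi--Warren--Carter energy}\label{S5}

\subsection{The main theorem}
We first extend \eqref{E0} to all $(u,\Xi)\in L^1(\Omega)\times\mathcal B_D$.
Let $u^M=\max(-M,\min(u,M))$.
If $E^0_\sMM(\Xi)=\infty$, we put $E^0_\KWC(u,\Xi)=\infty$.
Otherwise we put
\[
E^0_\KWC(u,\Xi)=E^0_\sMM(\Xi)+
\begin{cases}
0&\text{if }\alpha(1)=0,\\[2pt]
\displaystyle\sup_{M>0}\int_\Omega\alpha_\Xi\id|Du^M|&\text{if }\alpha(1)>0\text{ and all }u^M\in BV(\Omega),\\[6pt]
\infty&\text{otherwise}.
\end{cases}
\]
For $u\in BV(\Omega)$ this agrees with \eqref{E0}, since $|Du^M|\uparrow|Du|$ by the co-area formula.
As usual, $E^\eps_\KWC=\infty$ outside $BV(\Omega)\times H^1(\Omega)$.

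\begin{theorem}\label{MAIN}
Let $\Omega\subset\R^N$ be a bounded domain and $D\subset S^{N-1}$ a countable dense set.
Assume (F1), and let $\alpha\in C(\R)$ be non-negative.
Then $E^\eps_\KWC$ Gamma-converges to $E^0_\KWC$ at every $(u,\Xi)\in L^1(\Omega)\times\mathcal B_D$.
That is:
\begin{enumerate}
\item[(i)] (liminf inequality) If $u_\eps\to u$ in $L^1(\Omega)$ and $v_\eps\sg\Xi$, then
\[
E^0_\KWC(u,\Xi)\le\liminf_{\eps\to0}E^\eps_\KWC(u_\eps,v_\eps).
\]
\item[(ii)] (limsup inequality) If $E^0_\KWC(u,\Xi)<\infty$, there are $u_\eps\in BV(\Omega)$ and Lipschitz functions $w_\eps$ such that $u_\eps\to u$ in $L^1(\Omega)$, $w_\eps\sg\Xi$ and
\[
E^0_\KWC(u,\Xi)=\lim_{\eps\to0}E^\eps_\KWC(u_\eps,w_\eps).
\]
If $u\in BV(\Omega)$, one can take $u_\eps=u$.
\end{enumerate}
\end{theorem}

Taking $\alpha\equiv0$, we see that $E^0_\sMM$ is the Gamma limit of $E^\eps_\sMM$.
In particular, the sliced graph limits of families with bounded $E^\eps_\sMM$ are exactly the $\Xi\in\mathcal A$ with $\int g_\Xi\id\Z<\infty$.

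\begin{corollary}\label{FID}
Let $h\in L^2(\Omega)$ and $\lambda>0$.
Theorem \ref{MAIN} remains true after adding $\frac\lambda2\int_\Omega|u-h|^2\id z$ to both energies.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{MAIN} and Corollary \ref{FID}]
(i) Take a sequence $(u_k,v_k)$ along which the energies converge to the liminf, which we may assume finite.
By Theorem \ref{INF}, $E^0_\sMM(\Xi)\le\liminf_kE^{\eps_k}_\sMM(v_k)$.
This settles the case $\alpha(1)=0$, so let $\alpha(1)>0$.

Passing to a subsequence, we may assume that $\alpha(v_k)|Du_k|\to\rho$ weakly* in $\Omega$.
We may also assume that, for each $\nu\in D$ and a.e.\ $x$, Lemma \ref{ONE} applies to the slices of $v_k$ and the slices of $u_k$ converge in $L^1$.
Since $|Du_k^M|\le|Du_k|$, Lemma \ref{ONE}(ii), Fatou's lemma and \eqref{SLI} give
\begin{equation}\label{LOW}
\int_{\Omega_\nu}\int_{A^1_{x,\nu}}(\alpha_\Xi)_{x,\nu}\id|Du^M_{x,\nu}|\id x\le\liminf_k\int_A\alpha(v_k)\id|Du_k|
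\end{equation}
for open $A\subset\Omega$ and $\nu\in D$.

Take $A=\Omega$ and recall that $\int g_\Xi\id\I_\nu<\infty$.
Lemma \ref{ONE}(iii) then shows that $\int|Du^M_{x,\nu}|(\Omega^1_{x,\nu})\id x<\infty$ for all $\nu\in D$.
Hence $u^M\in BV(\Omega)$.

The left-hand side of \eqref{LOW} now equals $\int_A\alpha_\Xi\id|\langle Du^M,\nu\rangle|$.
As in the proof of \eqref{MU}, we get $\alpha_\Xi|\langle Du^M,\nu\rangle|\le\rho$ for all $\nu\in D$.
Since $D$ is dense, $\alpha_\Xi|Du^M|\le\rho$.
Thus
\[
\sup_M\int_\Omega\alpha_\Xi\id|Du^M|\le\rho(\Omega)\le\liminf_k\int_\Omega\alpha(v_k)\id|Du_k|,
\]
and (i) follows.

(ii) For $u\in BV(\Omega)$, combine Theorem \ref{SUP} with (i).
For general $u$ there are $u^{(k)}\in BV(\Omega)$ converging to $u$ in $L^1$ with $E^0_\KWC(u^{(k)},\Xi)\le E^0_\KWC(u,\Xi)$.
Indeed, we take the truncations if $\alpha(1)>0$, and any smooth approximation if $\alpha(1)=0$.
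A diagonal argument completes the proof.

For the corollary, the added term is lower semicontinuous in $L^1$ by Fatou's lemma.
When it is finite, the functions $u^{(k)}$ can be taken to converge in $L^2$.
\end{proof}

\subsection{Unrectifiable limits}

\begin{example}\label{CANTOR}
Let $C=\{\sum_{k\ge1}a_k4^{-k}\mid a_k\in\{0,1\}\}$, and let $K=C\times C\subset\Omega\subset\R^2$ be the four-corner Cantor set.
It is purely unrectifiable, $\mathcal H^1(K)<\infty$, and almost all its projections are null; see \cite[Chapters 15 and 18]{Ma}.
Let $\Xi=[0,1]$ on $K$ and $\Xi=\{1\}$ elsewhere.
Then $E^0_\sMM(\Xi)=2G(0)\Z(K)<\infty$.

Let $\zeta$ be the probability measure on $K$ for which all digits are independent and uniform.
The linear forms $z_1+2z_2$ and $2z_1-z_2$ produce base $4$ expansions with digits $\{0,1,2,3\}$ and $\{-1,0,1,2\}$, respectively.
So each is injective on $K$ off a countable set, and maps $\zeta$ to Lebesgue measure on an interval of length one.
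Hence, on $K$,
\[
\I_e=\I_{e'}=\zeta/\sqrt5\quad\text{for}\quad e=(2,-1)/\sqrt5,\quad e'=(1,2)/\sqrt5.
\]
Suppose that $K$ has null projection along every direction of $D\setminus\{e,e'\}$.
Since $e\perp e'$, the constraint defining $\mathcal C$ reduces to $c_e^2+c_{e'}^2\le1$.
Therefore
\[
\Z(K)=0,\qquad1/\sqrt5,\qquad\sqrt{2/5}
\]
according as $D$ contains neither, one, or both of $e,e'$.
So the Gamma limit depends on $D$.
In the last case, the supremum of the measures $\I_\nu$ gives $K$ only the mass $1/\sqrt5$, and the usual slicing bound is not sharp.

For arbitrary $N\ge2$ and $D$, place a similar copy $K'$ of $K\times[0,1]^{N-2}$ in $\Omega$ so that $(e,0)$ corresponds to a direction in $D$.
Then $0<\Z(K')\le C_N\Hm(K')<\infty$.
Almost all projections of $K'$ are null, so $K'$ meets each rectifiable set in an $\Hm$-null set.
The function equal to $[0,1]$ on $K'$ and to $\{1\}$ elsewhere therefore has finite energy, and it is not equivalent to any element of $\mathcal A_0$.
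\end{example}

Such limits disappear if almost all directions are used.
Let $\mathcal I^{N-1}_\infty$ be the measure obtained by Carath\'eodory's construction from $B\mapsto\operatorname{ess\,sup}_\nu|\pi_\nu B|$ on Borel sets.
A theorem of Mickle and Federer \cite[3.3.14]{Fe} states that a Borel set of finite $\mathcal I^{N-1}_\infty$ measure is the union of a countably rectifiable set and a set with null projection in a.e.\ direction; see also \cite[Theorem 1.1]{Ta}.

\begin{proposition}\label{AE}
Assume (F1).
Suppose that $\eps_k\to0$ and that $E^{\eps_k}_\sMM(v_k)$ is bounded.
Suppose also that $\Xi\in\mathcal B_\nu$ and $d_\nu(v_k,\Xi)\to0$ for a.e.\ $\nu\in S^{N-1}$.
Then $\{\Xi\ne\{1\}\}$ is countably $N-1$ rectifiable, up to a set with null projection in a.e.\ direction.
\end{proposition}

\begin{proof}
Define $\mu$, $\xi^\pm$ and $g_\Xi$ as in the proof of Theorem \ref{INF}.
That proof applies to each good direction $\nu$ separately, since passing to a further subsequence does not change $\mu$.
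It shows that $\Xi=[\xi^-,\xi^+]$ on a.e.\ line with direction $\nu$, and that $g_\Xi\I_\nu\le\mu$.
So for a.e.\ $\nu$ we have $|\pi_\nu B|\le l\mu(B)$ for all Borel sets $B\subset\{g_\Xi\ge1/l\}$.
Hence $\mathcal I^{N-1}_\infty(\{g_\Xi\ge1/l\})<\infty$ for every $l$, and the quoted theorem applies.
\end{proof}

\section{Compactness}\label{S6}

In this section we also assume
\begin{enumerate}
\item[(F2)] $\liminf_{|s|\to\infty}F(s)>0$,
\end{enumerate}
so that $G(s)\to\infty$ as $|s|\to\infty$.
For $r\ge0$ and $u\in BV(\Omega)$, let
\begin{gather*}
\sigma(r)=\min_{a\in\R}\{r\alpha(a)+2G(a)\},\\
\tau_u=\alpha(1)|Du|\lfloor(\Omega\setminus J_u)+\sigma(|u^+-u^-|)\Hm\lfloor J_u,
\end{gather*}
and put $TV_\KWC(u)=\tau_u(\Omega)$.
We consider the condition
\begin{enumerate}
\item[(U)] for each $r>0$, the minimum defining $\sigma(r)$ is attained at only one point $a(r)$.
\end{enumerate}
In the model case (U) holds with $a(r)=1/(1+r)$.
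Under (U), the function $a$ is continuous.
We let $\Xi_u$ be the closed interval with endpoints $1$ and $a(|u^+-u^-|)$ on $J_u$, and $\{1\}$ elsewhere.
For any compact interval $X\ni1$,
\begin{equation}\label{OPT}
r\alpha_X+g_X\ge\sigma(r),
\end{equation}
as one sees by evaluating at a minimum point of $\alpha$ on $X$.
Equality holds exactly when $X$ has endpoints $1$ and $a(r)$.
Thus $E^0_\KWC(u,\Xi_u)=TV_\KWC(u)$.

\begin{example}\label{NONC}
Let $H$ be a hyperplane which meets $\Omega$ and is normal to some $\nu\in D$, and let $e\perp\nu$ be a unit vector.
Put $R_k=\{z\in H\cap\Omega\mid\sin(2^k\pi\langle z,e\rangle)\ge0\}$.
Given $a\ne a'$, let $\Xi_k$ be the interval between $1$ and $a$ on $R_k$, the interval between $1$ and $a'$ on $(H\cap\Omega)\setminus R_k$, and $\{1\}$ elsewhere.
For large $k\ne l$, the measure $\Hm(R_k\triangle R_l)$ has a positive lower bound, and hence so does $d_\nu(\Xi_k,\Xi_l)$.

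Let $u$ take a constant value on each side of $H$, with jump $r\ge0$.
Theorem \ref{SUP} gives $\eps_k\to0$ and $v_k$ with
\[
d_D(v_k,\Xi_k)\to0,\qquad E^{\eps_k}_\KWC(u,v_k)\le E^0_\KWC(u,\Xi_k)+1/k.
\]
The energies are bounded, but $\{v_k\}$ has no Cauchy subsequence.
So energy bounds never give compactness for $N\ge2$.
If $a$ and $a'$ both attain $\sigma(r)$, then even $\limsup_kE^{\eps_k}_\KWC(u,v_k)\le TV_\KWC(u)$.
Hence (U) cannot be omitted from part (i) of the next theorem.
\end{example}

\begin{theorem}\label{COMP}
Let $\Omega$ be a bounded Lipschitz domain.
Assume (F1), (F2), (U) and $\alpha(1)>0$.
Let $\eps_k\to0$.
\begin{enumerate}
\item[(i)] If $u_k\to u\in BV(\Omega)$ in $L^1$ and $\limsup_kE^{\eps_k}_\KWC(u_k,v_k)\le TV_\KWC(u)$, then $v_k\sg\Xi_u$.
\item[(ii)] Let $h\in L^\infty(\Omega)$ and $\lambda>0$, and put $\mathcal E^\eps=E^\eps_\KWC+\frac\lambda2\|u-h\|_{L^2}^2$ for $\eps\ge0$.
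Suppose that $\mathcal E^{\eps_k}(u_k,v_k)-\inf\mathcal E^{\eps_k}\to0$.
Then, along a subsequence, $u_k\to u\in BV(\Omega)$ in $L^2$ and $v_k\sg\Xi_u$, and $(u,\Xi_u)$ minimizes $\mathcal E^0$ on $L^1(\Omega)\times\mathcal B_D$.
\end{enumerate}
\end{theorem}

We begin with the one-dimensional version of (i).

\begin{lemma}\label{RIG}
Assume (F1), (F2) and (U).
Let $I$ be a finite union of bounded open intervals, and let $u_k\to u$ in $L^1(I)$ with $u_k,u\in BV(I)$.
Let $v_k$ be locally absolutely continuous with $\int_IF(v_k)\to0$, and put
\[
e_k=\alpha(v_k)|Du_k|+\sqrt{F(v_k)}\,|v_k'|\mathcal L^1.
\]
Then $\liminf_ke_k(A)\ge\tau_u(A)$ for open $A\subset I$.
If $e_k(I)\to\tau_u(I)$, then $\graph v_k\to\graph\Xi_u$ in $d_H$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $A$ is an interval and that $e_k(A)$ converges to a finite limit.
By (F1) and (F2), $v_k\to1$ in measure.
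The variation of $G(v_k)$ on $A$ is bounded, so $v_k$ is uniformly bounded on $A$.
By Blaschke's selection theorem, a subsequence of the graphs converges to a compact set $X$.
Lemma \ref{ONE} gives
\[
\lim_ke_k(A)\ge\int_A\alpha_X\id|Du|+\sum_{t\in A}g_X(t)\ge\tau_u(A).
\]
The last step uses \eqref{OPT} at the jumps, and the fact that $X(t)=\{1\}$ outside a countable set.

Suppose now that $e_k(I)\to\tau_u(I)$, and let $X$ be any subsequential limit of the graphs over $I$.
Equality in the estimate above forces $X(t)=\Xi_u(t)$ for all $t\in I$.
If $(t_0,s)\in X$ with $t_0\in\partial I$, then $\liminf_ke_k(I\cap(t_0-\delta,t_0+\delta))\ge G(s)$ along this subsequence, for every $\delta>0$.
Hence
\[
\tau_u(I)\ge G(s)+\tau_u(I\setminus[t_0-\delta,t_0+\delta]).
\]
Letting $\delta\to0$ gives $s=1$.
So $X$ is the closure of $\graph\Xi_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COMP}]
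(i) It suffices to prove the convergence along a subsequence of any given subsequence.
Since $\Hm(\partial\Omega)<\infty$, in each direction a.e.\ line meets $\Omega$ in finitely many intervals.
So we may assume that Lemma \ref{RIG} applies on a.e.\ line with direction in $D$.
Denote its measures by $e_k^{x,\nu}$.

We argue as in Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}.
Let $n_u=Du/|Du|$, and define measures $m_k$ on $\overline\Omega\times S^{N-1}$ by
\[
\int\varphi\id m_k=\int_\Omega\varphi(z,n_{u_k})\alpha(v_k)\id|Du_k|+\int_\Omega\varphi\Bigl(z,\frac{\nabla v_k}{|\nabla v_k|}\Bigr)\sqrt{F(v_k)}\,|\nabla v_k|\id z.
\]
A subsequence converges weakly* to a measure of mass at most $\tau_u(\Omega)$.
We disintegrate it as $m_z(\mathrm dn)\,\mu(\mathrm dz)$ with probability measures $m_z$.
For open $A\subset\Omega$, slicing gives
\begin{align*}
\int_{\Omega_\nu}e_k^{x,\nu}(A^1_{x,\nu})\id x&=\int_{A\times S^{N-1}}|\langle n,\nu\rangle|\id m_k,\\
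\int_{\Omega_\nu}\tau_{u_{x,\nu}}(A^1_{x,\nu})\id x&=\int_A|\langle n_u,\nu\rangle|\id\tau_u.
\end{align*}
By Lemma \ref{RIG} and Fatou's lemma, as in the proof of \eqref{MU},
\[
\Bigl(\int|\langle n,\nu\rangle|\id m_z(n)\Bigr)\mu\ge|\langle n_u,\nu\rangle|\,\tau_u\quad\text{for all }\nu\in D.
\]
Since $D$ is dense, $\mu\ge\tau_u$, and the bound on the mass gives $\mu=\tau_u$.
Letting $\nu\to n_u(z)$, we find that $m_z$ is concentrated on $\pm n_u(z)$ for $\mu$-a.e.\ $z$.
Therefore
\[
\int_{\Omega_\nu}e_k^{x,\nu}(\Omega^1_{x,\nu})\id x\to\int_{\Omega_\nu}\tau_{u_{x,\nu}}(\Omega^1_{x,\nu})\id x.
\]
Together with the pointwise liminf inequality, this shows that the integrands converge in $L^1(\Omega_\nu)$.
Along a further subsequence they converge a.e., for every $\nu\in D$.
Since $(\Xi_u)_{x,\nu}=\Xi_{u_{x,\nu}}$ for a.e.\ $x$, the second part of Lemma \ref{RIG} yields $v_k\sg\Xi_u$.

(ii) The energies are bounded, by comparison with $(u,v)=(0,1)$.
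Let $M=\|h\|_\infty$.
Replacing $u_k$ by $u_k^M$ lowers $\mathcal E^{\eps_k}$ by at least $\frac\lambda2\|u_k-u_k^M\|_{L^2}^2$.
This quantity therefore tends to zero, and we may assume $|u_k|\le M$.

Choose a Lipschitz function $\varphi\colon[0,\infty)\to[0,1]$ with compact support such that $\varphi(0)=1$, and $\varphi(G(s))=0$ whenever $\alpha(s)\le\alpha(1)/2$.
By the product rule,
\[
\bigl|D\bigl(u_k\varphi(G(v_k))\bigr)\bigr|\le\frac2{\alpha(1)}\alpha(v_k)|Du_k|+M\|\varphi'\|_\infty\sqrt{F(v_k)}\,|\nabla v_k|\mathcal L^N.
\]
So $u_k\varphi(G(v_k))$ is bounded in $BV(\Omega)$.
Since $v_k\to1$ in measure, a subsequence of $u_k$ converges in $L^2$ to some $u\in BV(\Omega)$.
By Corollary \ref{FID},
\[
\limsup_k\mathcal E^{\eps_k}(u_k,v_k)\le\inf\mathcal E^0\le\mathcal E^0(u,\Xi_u)=TV_\KWC(u)+\frac\lambda2\|u-h\|^2_{L^2}.
\]
Thus (i) applies and $v_k\sg\Xi_u$.
The liminf inequality then gives $\mathcal E^0(u,\Xi_u)\le\inf\mathcal E^0$.
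\end{proof}

\end{document}
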